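\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Exp}{\mathbb{E}}

\title{Short Proofs for Approximate Shortest Paths and Transshipment in Distributed and Streaming Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Becker, Forster, Karrenbauer, and Lenzen showed that an $\alpha$-approximate oracle for undirected \emph{transshipment} can be boosted to a $(1+\eps)$-approximation, and derived near-optimal algorithms for approximate single-source shortest paths (SSSP). We give short, self-contained proofs of these results. Boosting becomes one loop of $O(\alpha^2\eps^{-2}\log n)$ oracle calls, with no projections, phases, or binary search. A leave-one-out argument replaces the rounding of flows to trees, and a ball-doubling argument replaces the derandomized spanner construction. We obtain the following bounds, each at least as good as the original one:
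\begin{enumerate}
\item \emph{Broadcast CONGEST model:} $(1+\eps)$-approximate SSSP in $\Ot(\sqrt n\,\eps^{-3/2}+D\eps^{-1})$ rounds on networks of hop diameter $D$.
\item \emph{Broadcast Congested Clique model:} both problems in $\Ot(\eps^{-2})$ rounds.
\item \emph{Multipass Streaming model:} both problems in $\Ot(\eps^{-2})$ passes and $O(n\log^2n)$ words.
\end{enumerate}
The transshipment algorithms are deterministic. The SSSP algorithms are Las Vegas and return a tree. All proofs allow the two directions of an edge to have different weights.
\end{abstract}

\section{Introduction}

A sparse spanner fits into the memory of a streaming algorithm and can be announced quickly in a broadcast clique, but it preserves distances only up to a logarithmic factor. Becker, Forster, Karrenbauer, and Lenzen~\cite{BFKL21} showed how to reduce this factor to $1+\eps$. Their main theorem concerns transshipment, that is, minimum-cost flow without capacities. Suppose the weights of the two directions of any edge differ by a factor of at most $\lambda$. The theorem states that
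\[
O\bigl((\eps^{-2}+\log\alpha+\log\lambda)\,\alpha^2\lambda^2\log n\bigr)
\]
calls to an $\alpha$-approximate dual oracle yield a $(1+\eps)$-approximate dual solution, and also a matching flow if the oracle can supply flows. From this they obtained the first approximate SSSP algorithms that are optimal up to polylogarithmic factors in three models of computation.

Their argument has three substantial parts: a projected gradient descent whose accuracy and smoothing parameters vary over time, a randomized rounding of flows to trees that is iterated until every node is served, and a derandomized spanner construction. We replace each part by a short argument. The only outside facts we need are linear programming duality, the Markov and Chernoff bounds, and pipelined broadcast.

\subparagraph*{Our Contributions and Results}
The three replacements are independent of one another.
\begin{enumerate}
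\item[(C1)] We prove the boosting theorem with $O(\eps^{-2}\alpha^2\lambda^2\log n)$ calls to an ordinary transshipment oracle by checking two invariants of a single loop (Theorem~\ref{thm:boost}). The statement in~\cite{BFKL21} uses an oracle with an extra orthogonality constraint; the same invariants give their bound for that oracle (Corollary~\ref{cor:constrained}).
\item[(C2)] We compute an approximate shortest-path tree without computing a flow. Each node samples a few incoming arcs, and a leave-one-out argument shows that the resulting distances satisfy the triangle inequalities on average (Theorem~\ref{thm:sssp}).
\item[(C3)] We build a spanner deterministically in $\lfloor\log_2n\rfloor$ rounds, in each of which every node adds its lightest edge that is not yet spanned (Theorem~\ref{thm:spanner}).
\end{enumerate}
For non-negative, polynomially bounded integer weights, this gives the following $(1+\eps)$-approximation algorithms. Here $\Ot(\cdot)$ suppresses factors polylogarithmic in $n$.
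\begin{enumerate}
\item[(R1)] \emph{SSSP (Las Vegas):} $\Ot(\lambda\sqrt n\,\eps^{-3/2}+\lambda D\eps^{-1})$ rounds of Broadcast CONGEST; $\Ot(\lambda^2\eps^{-2})$ rounds of the Broadcast Congested Clique; $\Ot(\lambda\eps^{-2})$ passes with $O(\lambda n\log^2n)$ words. The first bound implies both the Las Vegas bound $\Ot((\sqrt n+D)\lambda^2\eps^{-3})$ and the Monte Carlo bound $\Ot((\sqrt n+D)\lambda\eps^{-3/2})$ of~\cite{BFKL21}.
\item[(R2)] \emph{Transshipment (deterministic):} $\Ot(\lambda^2n\eps^{-2})$ rounds of Broadcast CONGEST; $\Ot(\lambda^2\eps^{-2})$ rounds of the Broadcast Congested Clique; $\Ot(\lambda^2\eps^{-2})$ passes with $O(n\log n)$ words.
\end{enumerate}

\subparagraph*{Related Work on Boosting Transshipment}
The simplest earlier proof of boosting that we know is due to Zuzic~\cite{Zuz23}, for $\lambda=1$. He fixes a guess of the optimum, turns the instance into a feasibility problem, solves that by multiplicative weights, and repeats the whole procedure inside a binary search. Our use of the oracle on the residual demand, with its two possible outcomes, is his. We remove the search, which he lists as a drawback relative to~\cite{BFKL21}, together with the intermediate feasibility problem. The point is that, with a suitable potential function, \emph{lowering the guess destroys none of the progress made so far}. The entire optimization then costs as much as testing one guess. A similar device, a decreasing estimate of the margin, appears in the learning algorithm AdaBoost$^*_\nu$ of R\"atsch and Warmuth~\cite{RW05}. For undirected graphs our potential is essentially the symmetric soft-max used by Sherman~\cite{She13}.

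\subparagraph*{Comparison to Sampling-Based SSSP Algorithms}
For SSSP, Zuzic relies on the rounding of~\cite{BFKL21}. Assadi, Hoppenworth, and Sundaresan~\cite{AHS25} avoid it in the streaming model: they repeatedly solve SSSP on a spanner plus a sample and double the importance of violated edges, a reweighting scheme that goes back to Clarkson~\cite{Cla95}. Section~\ref{sec:sssp} adopts their plan. Their algorithm takes $\Ot(\eps^{-1})$ passes, but it draws one global sample of $\Ot(n/\eps)$ edges and keeps all past trees. To recover (R1) we need space independent of $\eps$ and, in the broadcast models, few sampled arcs \emph{at every node}. Lemma~\ref{lem:sample} provides both, by letting the slack of satisfied arcs pay for violated ones. Its leave-one-out form follows the sampling lemma of G\"artner and Welzl~\cite{GW01}; grouping incoming arcs by weight is taken from~\cite{BFKL21}.

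\subparagraph*{Further Related Work}
Using a spanner as the oracle is an idea of~\cite{BFKL21}, and the overlay network in Section~\ref{sec:congest} is Nanongkai's~\cite{Nan14}. Our spanner rule resembles Bor\r{u}vka's algorithm. Its invariant is a ball version of the cluster invariant of Baswana and Sen~\cite{BS07}; Popova and Tzalik~\cite{PT26} use ball growth in a similar way to analyze greedy spanners. Heavier methods give improvements that we do not pursue, such as $\Ot(\eps^{-1})$ passes for transshipment~\cite{AJJST22} and deterministic distributed SSSP~\cite{RGHZL22}.

\section{General Approach for Boosting Transshipment}\label{sec:boost}

Let $G=(V,E,w)$ be a connected graph with $n\ge2$ nodes and $m$ edges, each consisting of two opposite arcs of positive weight. For an arc $e$, let $w^-_e$ be the smaller of the weights of $e$ and its reverse. Thus $w^-\le w\le\lambda w^-$, and undirected graphs have $\lambda=1$. Throughout, $0<\eps\le1$.

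The incidence matrix $A$ is given by $(A^Ty)_e=y_v-y_u$ for $e=(u,v)$. The \emph{stretch} of $e$ under a potential $y\in\mathbb R^V$ is
\[
\sigma_e(y):=\frac{y_v-y_u}{w_e},
\]
and $y$ is \emph{feasible} if all stretches are at most $1$. A \emph{demand} is a vector $r\in\mathbb R^V$ with sum zero, and a flow $x\ge0$ \emph{routes} $r$ if $Ax=r$. For a fixed demand $b\ne0$ we want to approximate
\[
\opt:=\min\{w^Tx: x\text{ routes }b\}=\max\{b^Ty: y\text{ is feasible}\}>0 .
\]
We call $(x,y)$ a \emph{$(1+\eps)$-approximate pair} if $x$ routes $b$, $y$ is feasible, and $w^Tx\le(1+\eps)b^Ty$.

\subsection{Overview}
We maintain a budget $g$ and a potential $y$. We spend the budget on a flow that favors the arcs most stretched by $y$, and ask the oracle about the demand that remains. If this demand is cheap, we have found a flow of cost about $g$, and we lower the budget. If it is expensive, the oracle's answer is a direction that improves $y$.

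\subsection{The Oracle}
\begin{definition}
An \emph{$\alpha$-oracle} answers a demand $r$ with a potential $h$ such that, for some flow $f\ge0$,
\begin{equation}\label{eq:oracle}
|(A^Th)_e|\le w^-_e\ \text{ for all }e\in E,\qquad Af=r,\qquad (w^-)^Tf\le\alpha\,r^Th .
\end{equation}
\end{definition}
By duality, this just says that $h$ is an $\alpha$-approximate dual solution for the weights $w^-$. The oracle has to reveal $f$ only if we want a primal solution. We write $\rho:=\alpha\lambda$, so that \eqref{eq:oracle} implies $|\sigma_e(h)|\le1$ and $w^Tf\le\rho\,r^Th$.

An \emph{$\alpha$-spanner} is a set $S$ of edges, each with both of its arcs, in which the endpoints of every $e\in E$ are joined by a path of $w^-$-length at most $\alpha w^-_e$.

\begin{lemma}\label{lem:oracle}
Knowing only an $\alpha$-spanner, one can implement an $\alpha$-oracle that reveals $f$.
\end{lemma}
\begin{proof}
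Compute an optimal flow $f$ and an optimal potential $y$ for the demand $r$ in $S$ with weights $w^-$. Then $(w^-)^Tf=r^Ty$, and summing along spanner paths gives $|(A^Ty)_e|\le\alpha w_e^-$ for all $e\in E$. Answer $h:=y/\alpha$.
\end{proof}

\subsection{Potential Function}
Let $\varphi(a):=\cosh(\max\{a,0\})$ and define
\[
Z(y):=\sum_{e\in E}\varphi(\sigma_e(y)),\qquad
\Phi(y):=\ln\frac{Z(y)}{2m},\qquad
x(y)_e:=\frac{\varphi'(\sigma_e(y))}{w_e\,Z(y)} .
\]
We use $\varphi$ in place of the exponential function because it makes $\Phi$ non-negative.

\begin{lemma}\label{lem:phi}
For every potential $y$:
\begin{enumerate}
\item[(a)] $\Phi(y)\ge\Phi(0)=0$ and $\max_e\sigma_e(y)\le\Phi(y)+\ln(4m)$;
\item[(b)] $x(y)\ge0$ and $w^Tx(y)\le1$;
\item[(c)] if $|\sigma_e(h)|\le1$ for all $e$ and $0\le\eta\le\frac12$, then $\Phi(y+\eta h)\le\Phi(y)+\eta\,(Ax(y))^Th+\eta^2$.
\end{enumerate}
\end{lemma}
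\begin{proof}
Part (a) follows from $\varphi(a)\ge\max\{1,\exp(a)/2\}$, and (b) from $0\le\varphi'\le\varphi$. The latter also shows that $\varphi$ varies by a factor below $2$ on an interval of length $\frac12$. As $\varphi'$ is continuous and $\varphi''\le\varphi$ away from $0$, Taylor's formula gives $\varphi(a+d)\le\varphi(a)+d\varphi'(a)+d^2\varphi(a)$ for $|d|\le\frac12$. Summing over the arcs, $Z(y+\eta h)\le Z(y)\bigl(1+\eta(Ax(y))^Th+\eta^2\bigr)$. Taking logarithms proves (c).
\end{proof}

\subsection{Generic Algorithm}

\begin{algorithm}[ht]
$\eta:=\eps/(40\rho)$, \ $y:=0$, \ $t:=0$\;
$g:=\rho\,b^Th_0$, where $h_0$ is the oracle's answer to $b$\;
\While{$t\eta^2<\ln(4m)$}{
  $h:=$ the oracle's answer to $r:=b-g\,Ax(y)$\;
  \eIf{$r^Th\ge2\eta g$}{
    $y\gets y+\eta h$ and $t\gets t+1$\tcp*{step}
  }{
    $g\gets g/(1+\eps/3)$\tcp*{drop}
  }
}
\Return $y/\max_e\sigma_e(y)$\;
\caption{\texttt{boost}$(G,b,\eps)$}\label{alg:boost}
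\end{algorithm}

\begin{theorem}\label{thm:boost}
Algorithm~\ref{alg:boost} makes $O(\eps^{-2}\alpha^2\lambda^2\log n)$ calls to an $\alpha$-oracle and returns a feasible potential of value at least $\opt/(1+\eps)$. If the oracle reveals $f$ for the call that caused the last drop (or for the first call, if there is no drop), we obtain a $(1+\eps)$-approximate pair.
\end{theorem}
\begin{proof}
The loop maintains a primal and a dual invariant:
\begin{gather}
\text{some flow routes $b$ at cost at most $(1+\eps)g$,}\tag{P}\label{eq:P}\\
b^Ty\ \ge\ g\,\bigl(\Phi(y)+t\eta^2\bigr).\tag{D}\label{eq:D}
\end{gather}
Initially the flow belonging to $h_0$ witnesses \eqref{eq:P}, and both sides of \eqref{eq:D} are zero.

A step does not affect \eqref{eq:P}. It preserves \eqref{eq:D} because, by Lemma~\ref{lem:phi}(c), the left side grows by
\[
\eta\,b^Th=\eta g\,(Ax(y))^Th+\eta\,r^Th\ \ge\ g\,\bigl(\Phi(y+\eta h)-\Phi(y)+\eta^2\bigr).
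\]
A drop preserves \eqref{eq:D} because $\Phi\ge0$. Just before the drop, $g\,x(y)+f$ routes $b$ at cost at most $g+2\eta\rho g\le(1+\eps/3)g$. Since $(1+\eps/3)^2\le1+\eps$, this flow witnesses \eqref{eq:P} afterwards.

The budget starts at $g\le\rho\opt$ and, by \eqref{eq:P}, never falls below $\opt/2$. So there are $O(\eps^{-1}\log(2\rho))$ drops, besides the $\lceil\eta^{-2}\ln(4m)\rceil$ steps. At the end, \eqref{eq:D} gives $b^Ty>0$, so $y$ is not constant and some stretch is positive. By \eqref{eq:D} and Lemma~\ref{lem:phi}(a), $b^Ty\ge g\max_e\sigma_e(y)$. The output is therefore feasible with value at least $g$, and forms a $(1+\eps)$-approximate pair with the witness of \eqref{eq:P}.
\end{proof}

\paragraph*{The constrained oracle}
Theorem~\ref{thm:boost} is the version our applications use. In~\cite{BFKL21}, only the starting solution comes from an ordinary oracle. Later calls go to a \emph{constrained} oracle, which approximates the dual optimum subject to $b^Th=0$. By duality, its answers satisfy \eqref{eq:oracle} with $Af+zb=r$, for some $z\in\mathbb R$, in place of $Af=r$.

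\begin{corollary}\label{cor:constrained}
One call to an $\alpha$-oracle and $O((\eps^{-2}+\log\alpha+\log\lambda)\alpha^2\lambda^2\log n)$ calls to a constrained $\alpha$-oracle yield a feasible potential of value at least $\opt/(1+\eps)$. If $(f,z)$ is revealed for the last drop, they yield a $(1+\eps)$-approximate pair.
\end{corollary}
\begin{proof}
Given a feasible $y^\circ$ of value $L:=b^Ty^\circ>0$, a \emph{run} executes Algorithm~\ref{alg:boost} from $g:=2L$, with $y^\circ/\lambda$ as a second candidate direction: it steps along $h$ or $y^\circ/\lambda$ if one of them passes the test, and drops otherwise. As $|(A^Ty^\circ)_e|\le\lambda w_e^-$, the proof of \eqref{eq:D} is unchanged. At a drop,
\[
zL=r^Ty^\circ-f^TA^Ty^\circ\le r^Ty^\circ+\rho\,r^Th<2\eta\lambda g+2\eta\rho g\le8\eta\rho L,
\]
so $z<\eps/5$. Hence $(g\,x(y)+f)/(1-z)$ routes $b$ at cost at most $\frac{1+\eps/20}{1-\eps/5}\,g\le(1+\eps/3)g$, and \eqref{eq:P} holds from the first drop on. Thus a run makes $O(\eps^{-2}\rho^2\log n)$ calls. It yields a $(1+\eps)$-approximate pair if it has a drop, and a feasible potential of value at least $2L$ otherwise.

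Start from $y^\circ:=h_0$, so $L\ge\opt/\rho$, and pass the output of each run to the next. Use accuracy $1$ until a run has a drop; this takes at most $1+\log_2\rho$ runs and leaves $L\ge\opt/2$. Then use accuracy $\eps$ until a run has a drop, which takes at most two more runs.
\end{proof}

\section{Single-Source Shortest Paths}\label{sec:sssp}

Fix a source $s$ and an $\alpha$-spanner $S$, and let $d(\cdot,\cdot)$ denote distance in $G$. If $y$ lists the distances from $s$ in a subgraph containing $S$, then $\sigma_e(y)\le\rho=\alpha\lambda$ for all $e\in E$. We generate a decreasing sequence of such vectors whose \emph{average} stretches every arc by at most $1+\eps$. The last vector is then a good approximation at all nodes at once.

\subsection{Sampling Incoming Arcs}
Partition the arcs into \emph{classes} according to their head and the value of $\lfloor\log_2w_e\rfloor$. A parameter $\theta\in[\eps,1]$ trades samples for iterations; only Section~\ref{sec:congest} uses a value other than $\theta=1$. Set
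\[
k:=\lceil2\rho/\theta\rceil\qquad\text{and}\qquad\delta_e(y):=\max\{\sigma_e(y)-1,\,-\theta\}.
\]
For the distance vectors above, $\delta_e(y)\in[-\theta,\rho]$.

\begin{lemma}\label{lem:sample}
Fix a subgraph $H\supseteq S$, a class $C$, and numbers $q_e>0$ for $e\in C$. Draw $k$ arcs of $C$ independently, with probabilities proportional to $q_e/w_e$. Let $y$ list the distances from $s$ once they are added to $H$. Then $\sum_{e\in C}q_e\Exp[\delta_e(y)]\le0$.
\end{lemma}
\begin{proof}
Let $v$ be the common head. For $e=(u,v)\in C$, let $\ell(e)$ be $w_e$ plus the length of a shortest $s$-$u$ path in $H$ that avoids $v$, or $\infty$ if there is none. This does not depend on the draws. We claim that for $e\in C$,
\begin{equation}\label{eq:pair}
\delta_e(y)>-\theta\quad\Longrightarrow\quad\ell(e)<\infty\ \text{ and }\ w_e\delta_e(y)\le\ell(e')-\ell(e)\ \text{ for every drawn arc }e'.
\end{equation}
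Indeed, the hypothesis gives $y_u<y_v$, so a shortest path to $u$ avoids $v$ and with it all drawn arcs. Hence $y_u+w_e=\ell(e)$ and $w_e\delta_e(y)=y_v-\ell(e)$, while $y_v\le\ell(e')$.

Now draw $k+1$ arcs $e_0,\dots,e_k$. Let $y^{(i)}$ be the distance vector obtained from all draws but the $i$-th, and set $\Delta_i:=w_{e_i}\delta_{e_i}(y^{(i)})$. Since $e_i$ is independent of $y^{(i)}$, each $\Exp[\Delta_i]$ equals the sum in the lemma divided by $\sum_{e\in C}q_e/w_e$. So it suffices to show that $\sum_i\Delta_i\le0$ for every outcome.

We may assume that some term is positive, say $\Delta_0$. Let $i\ge1$. If $\delta_{e_i}(y^{(i)})>-\theta$, two applications of \eqref{eq:pair} give $\Delta_i\le\ell(e_0)-\ell(e_i)\le-\Delta_0$. Otherwise
\[
\Delta_i=-\theta w_{e_i}\le-\theta w_{e_0}/2\le-\rho w_{e_0}/k\le-\Delta_0/k .
\]
Either way $\Delta_i\le-\Delta_0/k$, so these $k$ terms cancel $\Delta_0$.
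\end{proof}

\subsection{Computing the Tree}

\begin{algorithm}[ht]
$\eta:=\eps/(2\rho\theta)$, \ $Y:=0$, \ $T:=\emptyset$, \ $t:=0$\;
\Repeat{$\sigma_e(Y/t)\le1+\eps$ for all $e\in E$}{
  from each class draw $k$ arcs independently, with probabilities proportional to $\exp(\eta\sigma_e(Y))/w_e$\;
  $T\gets$ a shortest-path tree from $s$ in the union of $S$, $T$, and the drawn arcs\;
  $Y\gets Y+d_T(s,\cdot)$ and $t\gets t+1$\;
}
\Return $T$ and $\bar y:=Y/t$\;
\caption{\texttt{tree}$(G,s,\eps,\theta)$}\label{alg:tree}
\end{algorithm}

\begin{theorem}\label{thm:sssp}
The output of Algorithm~\ref{alg:tree} satisfies $d_T(s,v)\le\bar y_v\le(1+\eps)d(s,v)$ for all $v\in V$. For every $c\ge1$, the algorithm stops within $O(c\,\alpha\lambda\theta\eps^{-2}\log n)$ iterations with probability at least $1-n^{-c}$.
\end{theorem}
\begin{proof}
Each iteration may reuse the previous tree, so the distances $d_T(s,v)$ never increase and the last one is at most their average $\bar y_v$. As $\bar y_s=0$, the stopping condition applied along a shortest path gives $\bar y_v\le(1+\eps)d(s,v)$.

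To bound the number of iterations, let the loop run forever and track $Q:=\sum_eq_e$, where $q_e:=\exp(\eta\sigma_e(Y))$. An iteration with distance vector $y$ multiplies $q_e$ by at most $\exp(\eta)\exp(\eta\delta_e(y))$. Every $\delta\in[-\theta,\rho]$ satisfies $|\eta\delta|\le1$ and $(\delta+\theta)(\rho-\delta)\ge0$, so
\[
\exp(\eta\delta)\le1+\eta\delta+\eta^2\delta^2\le1+\eta^2\rho\theta+\bigl(\eta+\eta^2(\rho-\theta)\bigr)\,\delta .
\]
Condition on the earlier iterations, and apply Lemma~\ref{lem:sample} to each class with the draws from all other classes fixed. This gives $\sum_eq_e\Exp[\delta_e(y)]\le0$. Hence $Q$ grows in expectation by a factor of at most $\exp(\eta)(1+\eta^2\rho\theta)\le\exp(\eta(1+\eps/2))$, and after $t$ iterations $\Exp[Q]\le2m\exp(t\eta(1+\eps/2))$. If the stopping condition fails at that time, then $Q>\exp(t\eta(1+\eps))$. By Markov's inequality, this has probability at most $2m\exp(-t\eps^2/(4\rho\theta))$.
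\end{proof}

\section{Implementation in Distributed and Streaming Models}\label{sec:models}

We keep the conventions of~\cite{BFKL21}. Weights are integers; they and $\eps^{-1}$ are polynomially bounded; $n$, $\eps$, and $\lambda$ are known; and a number computed by an algorithm counts as one word or message. The spanner is that of Theorem~\ref{thm:spanner}, so $\alpha=O(\log n)$ and $|S|=O(n\log n)$.

Edges of weight zero need little extra care. For transshipment, leave them out of $Z$ and $x(y)$: by \eqref{eq:oracle}, every answer of the oracle, and hence $y$, is constant across them. (If $\opt=0$, the first call solves the problem.) For SSSP, use the weights $1+Kw_e$ with $K=\lceil2n/\eps\rceil$. The tree path to $v$ then has original length less than $(1+\eps)d(s,v)+\eps$, and by integrality at most $(1+2\eps)d(s,v)$. So we continue to assume positive weights.

\subsection{Broadcast Congested Clique}

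\subparagraph*{Model}
Each node knows its incident arcs and its own demand, or whether it is the source. In a round, it sends one message of $O(\log n)$ bits, which all nodes receive. Local computation is free. A flow counts as computed once each node knows it on its incident arcs.

\begin{theorem}\label{thm:clique}
In the Broadcast Congested Clique, a $(1+\eps)$-approximate pair for transshipment can be computed deterministically in $O(\lambda^2\eps^{-2}\log^3n)$ rounds. A Las Vegas algorithm computes a $(1+\eps)$-approximate shortest-path tree in $O(c\lambda^2\eps^{-2}\log^4n)$ rounds with probability at least $1-n^{-c}$.
\end{theorem}
\begin{proof}
All nodes learn $S$ and $b$ (or $s$) and keep identical copies of the variables. An iteration of Algorithm~\ref{alg:boost} takes two rounds. First, each node $v$ announces the contribution of its incoming arcs to $Z(y)$. It then knows $x(y)$ on its incident arcs and announces $r_v$. The oracle is evaluated locally by Lemma~\ref{lem:oracle}.

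In an iteration of Algorithm~\ref{alg:tree}, each node draws and announces $k$ arcs from each of its $O(\log n)$ classes, updates $T$ and $Y$, and reports whether its incoming arcs meet the stopping condition. This takes $O(k\log n)$ rounds. Now apply Theorem~\ref{thm:boost}, and Theorem~\ref{thm:sssp} with $\theta=1$.
\end{proof}

\subsection{Broadcast CONGEST Model}\label{sec:congest}

\subparagraph*{Model}
A message now reaches only the sender's neighbors in $G$, whose hop diameter is $D$. For SSSP, each node must learn its parent and its approximate distance. By pipelining on a breadth-first search tree, any $M$ messages can be delivered to all nodes in $O(M+D)$ rounds~\cite{Pel00}. A clique round thus costs $O(n)$ rounds, and Theorem~\ref{thm:clique} solves transshipment deterministically in $\Ot(\lambda^2n\eps^{-2})$ rounds.

\subparagraph*{Single-Source Shortest Paths}
As in~\cite{BFKL21}, we simulate the clique only on a small overlay network. Let $d^\tau(u,v)$ be the least length of a $u$-$v$ path with at most $\tau\le n$ arcs. We include the proof of Nanongkai's bounded-hop routine, since we need its property~(b).

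\begin{lemma}[cf.~\cite{Nan14}]\label{lem:hops}
There are estimates $\tilde d(u,v)$, each infinite or polynomially bounded, such that
\begin{enumerate}
\item[(a)] $d(u,v)\le\tilde d(u,v)\le(1+\eps)d^\tau(u,v)$, and
\item[(b)] if $u\ne v$ and $\tilde d(u,v)<\infty$, some arc $e=(v',v)$ has $\tilde d(u,v')+w_e\le\tilde d(u,v)$.
\end{enumerate}
For any $V'\subseteq V$, a Las Vegas algorithm lets each $v\in V$ learn $\tilde d(u,v)$ and $\tilde d(v,u)$ for all $u\in V'$, in $\Ot(\tau/\eps+|V'|+D)$ rounds with high probability.
\end{lemma}
\begin{proof}
Let $B:=\lceil\tau/\eps\rceil$. For each integer $0\le j\le\log_2(\tau\|w\|_\infty)$, round the weights up to multiples of the unit $2^j/B$, and let $d_j$ be the resulting distance if it is at most $3B$ units and $\infty$ otherwise. Put $\tilde d:=\min_jd_j$. A path with at most $\tau$ arcs and length in $[2^j,2^{j+1})$ gains at most $\eps2^j$ at scale $j$, which gives (a). For (b), take the last arc of a path attaining the minimum.

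Each vector $d_j(u,\cdot)$ or $d_j(\cdot,u)$ with $u\in V'$ is computed by a wave of $O(B)$ time slots, in which a node at distance $i$ units speaks once, in slot $i$. Delay the $O(|V'|\log n)$ waves by independent uniform offsets from $\{1,\dots,|V'|\}$. By Chernoff's bound, with high probability every node has $O(\log n)$ messages in every slot, so $O(\log n)$ rounds per slot suffice. A node that has more reports this, and the computation is repeated.
\end{proof}

The vector $\bar y$ returned by Algorithm~\ref{alg:tree} lets us verify the final answer. For this reason a random overlay is enough for a Las Vegas algorithm.

\begin{theorem}\label{thm:congest}
In the Broadcast CONGEST model, a Las Vegas algorithm computes a $(1+\eps)$-approximate shortest-path tree in $\Ot(c\lambda(\sqrt n\,\eps^{-3/2}+D\eps^{-1}))$ rounds with probability at least $1-n^{-c}$.
\end{theorem}
\begin{proof}
We achieve the ratio $\kappa:=(1+\eps)^2$, which suffices after rescaling $\eps$. Let $\tau:=\lceil\lambda\sqrt{n/\eps}\,\rceil$. We may assume $\tau\le n$, as otherwise Bellman--Ford is fast enough.

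\emph{The algorithm.} Let $V'$ contain $s$ and each other node independently with probability $\min\{1,5\ln(n)/\tau\}$, and apply Lemma~\ref{lem:hops}. The overlay $G'$ joins distinct $u,u'\in V'$ by arcs of weights $\tilde d(u,u')$ and $\tilde d(u',u)$ whenever these are finite and within a factor $2\lambda$ of each other. By pipelining, compute a spanner of $G'$ and run Algorithm~\ref{alg:tree} on $G'$ with $\theta=\eps$, obtaining $T$ and $\bar y$. Define
\[
U(v):=\min_{u\in V'}\bigl(d_T(s,u)+\tilde d(u,v)\bigr),\qquad
L(v):=\min_{u\in V'}\bigl(\bar y_u+\kappa\,d^\tau(u,v)\bigr).
\]
Node $v$ computes its estimate $U(v)$ locally, and $L$ is computed by $\tau$ rounds of Bellman--Ford. Each $v\ne s$ chooses as parent a neighbor $v'$ minimizing $U(v')+w_{(v',v)}$. We accept if $\sigma_e(L)\le\kappa$ for all $e\in E$, with $L$ finite. If this test fails, $G'$ is disconnected, or the time bound below is exceeded, we start again.

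\emph{An accepted answer is correct.} For $v\ne s$, the minimum defining $U(v)$ is attained by some $u\ne v$, because the term $u=v$, if present, equals the term of the parent of $v$ in $T$. By Lemma~\ref{lem:hops}(b), the chosen parent satisfies $U(v')+w_{(v',v)}\le U(v)$. So the parents form a tree in which the path to $v$ has length at most $U(v)$. Moreover, $U(v)\le L(v)$ term by term, and $L(v)\le\kappa\,d(s,v)$ by the test and $L(s)=0$.

\emph{Acceptance is likely.} Fix a shortest path for each ordered pair of nodes. With high probability, $|V'|=\Ot(n/\tau)$ and $V'$ meets every $\tau$ consecutive nodes on each of these paths. A fixed path between nodes of $V'$ then splits at $V'$ into pieces of at most $\tau$ arcs. If a piece has length $a$, the estimates between its ends lie in $[a,(1+\eps)a]$ forwards and in $[a/\lambda,2\lambda a]$ backwards, so its ends are adjacent in $G'$. Thus $G'$ is connected, and the stopping condition of Algorithm~\ref{alg:tree} gives $\bar y_{u'}\le\bar y_u+\kappa\,d(u,u')$ for all $u,u'\in V'$. Taking for $u'$ the last node of $V'$ on the fixed $u$-$v$ path, we get
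\[
L(v)\le\bar y_{u'}+\kappa\,d^\tau(u',v)\le\bar y_u+\kappa\,d(u,v).
\]
Hence $L(v)=\min_{u\in V'}(\bar y_u+\kappa\,d(u,v))$, which passes the test by the triangle inequality.

\emph{Time.} Algorithm~\ref{alg:tree} makes $\Ot(\lambda/\eps)$ iterations, each with $\Ot(\lambda|V'|/\eps)$ messages. So with high probability an attempt succeeds within
\[
\Ot\Bigl(\frac\tau\eps+\frac\lambda\eps\Bigl(\frac{\lambda n}{\eps\tau}+D\Bigr)\Bigr)=\Ot\bigl(\lambda\sqrt n\,\eps^{-3/2}+\lambda D\eps^{-1}\bigr)
\]
rounds, and $O(c\log n)$ attempts suffice with probability at least $1-n^{-c}$.
\end{proof}

\subsection{Multipass Streaming}

\subparagraph*{Model}
In each pass the edges arrive in arbitrary order, each with both of its weights. Space is counted in words of $O(\log n)$ bits. As in~\cite{BFKL21}, we output only the potential for transshipment, since the flow may not fit into memory.

\begin{theorem}\label{thm:stream}
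A $(1+\eps)$-approximate dual solution for transshipment can be computed deterministically in $O(\lambda^2\eps^{-2}\log^3n)$ passes with $O(n\log n)$ words. A Las Vegas algorithm with $O(\lambda n\log^2n)$ words computes a $(1+\eps)$-approximate shortest-path tree in $O(c\lambda\eps^{-2}\log^2n)$ passes with probability at least $1-n^{-c}$.
\end{theorem}
\begin{proof}
Keep $S$ in memory. For Algorithm~\ref{alg:boost}, one pass accumulates $Z(y)$ and the vector $Z(y)\,Ax(y)\in\mathbb R^V$, both of which are sums over the arcs. The oracle runs any linear-space exact algorithm on $S$.

For Algorithm~\ref{alg:tree} with $\theta=1$, store $T$, $Y$, and, for each of the $O(n\log n)$ classes, $k=O(\lambda\log n)$ cells. An arriving arc overwrites each cell of its class independently, with probability equal to its share of the sampling weight seen in that class so far. After one pass the cells hold the required draws. A second pass checks the stopping condition.
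\end{proof}

\section{Deterministic Spanner Computation}\label{sec:spanner}

It remains to construct $S$. Here we regard $G$ as undirected with weights $w^-$, which may be zero. Let $S_0$ be the graph on $V$ without edges. Call an edge $e=\{u,v\}$ \emph{$i$-open} if $d_{S_i}(u,v)>2i\,w^-_e$. To obtain $S_{i+1}$ from $S_i$, every node that has an $i$-open incident edge adds a lightest one.

\begin{theorem}\label{thm:spanner}
For $p=\lfloor\log_2n\rfloor$, the graph $S_p$ is a $2p$-spanner with at most $pn$ edges. It can be computed deterministically, either in $p$ rounds of the Broadcast Congested Clique, after which all nodes know it, or in $p$ passes with $O(n\log n)$ words.
\end{theorem}
\begin{proof}
Given $S_i$, the new edges are announced in one round or found in one pass, and there are at most $n$ of them. For the stretch we show by induction on $i$:
\begin{quote}
If $v$ is an endpoint of an $i$-open edge $e$, then the ball of radius $i\,w^-_e$ around $v$ in $S_i$ has at least $2^i$ nodes.
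\end{quote}
This is clear for $i=0$. An $(i+1)$-open edge $e$ at $v$ is also $i$-open, so $v$ added an $i$-open edge $e'=\{v,v'\}$ with $w^-_{e'}\le w^-_e$. In $S_i$, the balls of radius $i\,w^-_{e'}$ around $v$ and $v'$ are disjoint, because $e'$ is $i$-open, and each has at least $2^i$ nodes. In $S_{i+1}$, both lie within distance $(i+1)w^-_e$ of $v$. This completes the induction.

The endpoints of a $p$-open edge would have disjoint balls with at least $2^{p+1}>n$ nodes in total. So no edge is $p$-open, and $S_p$ is a $2p$-spanner.
\end{proof}

\begin{thebibliography}{RGHZL22}
\small
\bibitem[AHS25]{AHS25} S.~Assadi, G.~Hoppenworth, and J.~Sundaresan. Better bounds for semi-streaming single-source shortest paths. arXiv:2507.17841, 2025.
\bibitem[AJJST22]{AJJST22} S.~Assadi, A.~Jambulapati, Y.~Jin, A.~Sidford, and K.~Tian. Semi-streaming bipartite matching in fewer passes and optimal space. In \emph{Proc.\ SODA}, 2022.
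\bibitem[BFKL21]{BFKL21} R.~Becker, S.~Forster, A.~Karrenbauer, and C.~Lenzen. Near-optimal approximate shortest paths and transshipment in distributed and streaming models. \emph{SIAM Journal on Computing} 50(3), 2021. arXiv:1607.05127.
\bibitem[BS07]{BS07} S.~Baswana and S.~Sen. A simple and linear time randomized algorithm for computing sparse spanners in weighted graphs. \emph{Random Structures \& Algorithms} 30(4):532--563, 2007.
\bibitem[Cla95]{Cla95} K.~L.~Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{Journal of the ACM} 42(2):488--499, 1995.
\bibitem[GW01]{GW01} B.~G\"artner and E.~Welzl. A simple sampling lemma: analysis and applications in geometric optimization. \emph{Discrete \& Computational Geometry} 25(4):569--590, 2001.
\bibitem[Nan14]{Nan14} D.~Nanongkai. Distributed approximation algorithms for weighted shortest paths. In \emph{Proc.\ STOC}, pages 565--573, 2014.
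\bibitem[Pel00]{Pel00} D.~Peleg. \emph{Distributed Computing: A Locality-Sensitive Approach}. SIAM, 2000.
\bibitem[PT26]{PT26} E.~Popova and E.~Tzalik. New greedy spanners and applications. arXiv:2603.17085, 2026.
\bibitem[RGHZL22]{RGHZL22} V.~Rozho\v{n}, C.~Grunau, B.~Haeupler, G.~Zuzic, and J.~Li. Undirected $(1+\eps)$-shortest paths via minor-aggregates: near-optimal deterministic parallel and distributed algorithms. In \emph{Proc.\ STOC}, 2022.
\bibitem[RW05]{RW05} G.~R\"atsch and M.~K.~Warmuth. Efficient margin maximizing with boosting. \emph{Journal of Machine Learning Research} 6:2131--2152, 2005.
\bibitem[She13]{She13} J.~Sherman. Nearly maximum flows in nearly linear time. In \emph{Proc.\ FOCS}, pages 263--269, 2013.
\bibitem[Zuz23]{Zuz23} G.~Zuzic. A simple boosting framework for transshipment. In \emph{Proc.\ ESA}, 2023. arXiv:2110.11723.
\end{thebibliography}

\end{document}
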